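\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{q}{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}
\def\M{{\mathbb{M}}}
\def\P{{\mathcal{P}}}
\def\B{{\mathcal{B}}}
\def\G{{\mathcal{G}}}
\def\Z{{\mathcal{Z}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Lattice homomorphisms]{Lattice homomorphisms between projection lattices of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove bijectivity from Mori's theorem on lattice isomorphisms between projection lattices, by determining which lattice homomorphisms come from ring homomorphisms into algebras of locally measurable operators.
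When the domain has no finite type I direct summand, we show that every such ring homomorphism is similar to a direct sum of bounded real-linear ones.
In particular, every lattice homomorphism from the projection lattice of a type II$_1$ algebra into that of a finite algebra is given by a real $^*$-homomorphism and an invertible affiliated operator.
\end{abstract}

\maketitle

\section{Introduction}
The projections of a von Neumann algebra $M$ form a lattice $\P(M)$.
It has been known since von Neumann's work on continuous geometry that this lattice remembers much of the algebra.
In this paper we ask how one projection lattice can be mapped \emph{into} another.
By a \emph{lattice homomorphism} we mean a map that preserves $\vee$, $\wedge$, $0$ and $1$.

We first review the bijective case.
Von Neumann \cite{N} treated algebras of type II$_1$, Fillmore and Longstaff \cite{FL} treated type I$_\infty$ factors, and Dye \cite{Dy} treated isomorphisms that preserve orthogonality.
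The general result is due to Mori.
We write $LS(M)$ for the algebra of locally measurable operators and $l(x)$ for the left support of $x$.

\begin{theorem}[{\cite[Theorem A]{M1}}]\label{mori}
If $M$ has no direct summand of type I$_1$ or I$_2$, then each lattice isomorphism $\Phi\colon\P(M)\to\P(N)$ satisfies $\Phi(l(x))=l(\Psi(x))$, $x\in LS(M)$, for a unique ring isomorphism $\Psi\colon LS(M)\to LS(N)$.
\end{theorem}

These ring isomorphisms were described by Mori \cite{M1} for types I$_\infty$ and III, by Ayupov and Kudaybergenov \cite{AK} for type II$_1$, and by Mori \cite{M2} for type II$_\infty$.

\begin{theorem}[\cite{M1,AK,M2}]\label{known}
If $M$ and $N$ have no finite type I direct summands, then each ring isomorphism $LS(M)\to LS(N)$ is similar to a real $^*$-isomorphism.
\end{theorem}

Ghosh \cite{Gh} recently deduced an analogue for isomorphisms between lattices of operator ranges.
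The proofs of these results depend on surjectivity.
For instance, the argument in \cite{AK} pulls back matrix units from the target and uses that the separating space is an ideal.

Let $R$ be either $M$ or $LS(M)$.
We call $p,q\in\P(M)$ \emph{$R$-independent} if $(p\vee q)R=pR\oplus qR$.
For $R=M$ this means $\lVert pq\rVert<1$, and for $R=LS(M)$ it is the \emph{LS-orthogonality} of \cite{M1}.
Our first theorem contains Theorem \ref{mori}.

\begin{thma}
Let $M$ and $N$ be von Neumann algebras, where $M$ has no direct summand of type I$_1$ or I$_2$, and let $R$ be $M$ or $LS(M)$.
For a lattice homomorphism $\Phi\colon\P(M)\to\P(N)$ the following are equivalent.
\begin{enumerate}
\item $\Phi$ sends $R$-independent pairs to LS-orthogonal pairs.
\item There is a ring homomorphism $\Psi\colon R\to LS(N)$ with $\Phi(l(x))=l(\Psi(x))$ for all $x\in R$.
\end{enumerate}
The map $\Psi$ is unique.
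Condition (1) always holds if $N$ is finite or $\Phi$ is bijective.
\end{thma}

The choice $R=M$ is needed to cover, for example, the inclusion $\P(M)\subset\P(B(H))$ for a II$_1$ factor $M$.
Theorem A leads to the following

\begin{q}
What do the ring homomorphisms from $M$ into $LS(N)$ look like?
\end{q}

Our main theorem answers this with no restriction on $N$.
Neither linearity nor continuity is assumed.

\begin{thmb}
Let $M$ be a von Neumann algebra without finite type I direct summands, let $N$ be any von Neumann algebra, and let $\Psi\colon M\to LS(N)$ be a ring homomorphism.
Then there are an invertible $y\in LS(N)$ and orthogonal central projections $c_\alpha\in N$ with sum $1$ such that each map $x\mapsto c_\alpha y^{-1}\Psi(x)y$ is a bounded real-linear homomorphism from $M$ into $Nc_\alpha$.
\end{thmb}

\begin{thmc}
Let $M$ be a von Neumann algebra without finite type I direct summands, and let $N$ be a finite or an injective von Neumann algebra.
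Then every ring homomorphism $M\to LS(N)$ has the form $x\mapsto y\psi(x)y^{-1}$, where $\psi\colon M\to N$ is a real $^*$-homomorphism and $y\in LS(N)$ is invertible.
Moreover:
\begin{enumerate}
\item If $N$ is finite, every lattice homomorphism $\Phi\colon\P(M)\to\P(N)$ has the form $\Phi(p)=l(y\psi(p))$ with such $\psi$ and $y$.
\item If $N$ is injective, $\Phi$ has this form if and only if $\Phi(p)$ and $\Phi(q)$ are LS-orthogonal whenever $\lVert pq\rVert<1$.
\end{enumerate}
\end{thmc}

The injective case of Theorem C includes Kadison's similarity problem for $M$, and for that case we use the solution in the recent preprint \cite{O}.
Nothing else in the paper depends on \cite{O}.
It follows from the finite case that the projection lattice of a II$_1$ factor embeds in that of another only when the factor or its opposite embeds in a corner (Corollary \ref{embed}).

One would like the formula $\Phi(p)=l(y\psi(p))$ to hold for all $N$ and all $\Phi$.
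This is false for two separate reasons.
Condition (1) of Theorem A can fail, and for a type III factor $N$ the formula can fail even when that condition holds.

Section \ref{prelim} collects notation, and Section \ref{lattice} proves Theorem A.
Section \ref{groups} studies groups of operators that are bounded in measure.
Theorems B and C are proved in Section \ref{ring}.
Section \ref{questions} gives the counterexamples and states what remains open.

\section{Preliminaries}\label{prelim}
We write $U(M)$ for the unitary group of $M$ and $p^\perp$ for $1-p$.

\subsection{Various homomorphisms}
A \emph{ring homomorphism} is a unital, additive and multiplicative map; it is automatically $\mathbb{Q}$-linear.
A \emph{real $^*$-homomorphism} is a real-linear ring homomorphism that preserves adjoints.
Two maps into an algebra are \emph{similar} if they are conjugate by an invertible element of that algebra.
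Since $M$ is the real span of $U(M)$, a real-linear ring homomorphism on $M$ that sends unitaries to unitaries is a real $^*$-homomorphism.

\subsection{Locally measurable operators}
A closed densely defined operator $x$ affiliated with $M$ belongs to $LS(M)$ if there are central projections $c_n\nearrow1$ such that each $c_n\chi_{(n,\infty)}(\lvert x\rvert)$ is finite.
These operators form a $^*$-algebra \cite{Y}, and $LS(\bigoplus M_\alpha)=\prod LS(M_\alpha)$.
If $M$ is a factor of type I or III, then $LS(M)=M$.
As $xy=0$ is equivalent to $x\,l(y)=0$, we have
\begin{equation}\label{supports}
l(xy)=l(x\,l(y)),\qquad l(x(p\vee q))=l(xp)\vee l(xq).
\end{equation}

Let $R$ be $M$ or $LS(M)$.
We call a right ideal of $R$ \emph{closed} if it equals $pR$ for some $p\in\P(M)$.
We have $pR\cap qR=(p\wedge q)R$.
If $e$ is an idempotent, then $(1-e)l(e)=0$, so $eR=l(e)R$ is closed.
Hence $gI$ is closed whenever $I$ is closed and $g$ is invertible.

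Suppose that $p,q$ are $R$-independent, and write $p\vee q=pa+qb$.
Then $e=pa$ satisfies $ep=p$ and $eq=0$.
For $R=M$ this forces $\lVert pq\rVert<1$.
Conversely, $\lVert pq\rVert<1$ makes $p+q$ invertible in $(p\vee q)M(p\vee q)$, which gives independence.

Now let $R=LS(M)$.
If $p_0\leq p$ and $p_0\vee q=p\vee q$, then $(p-p_0)e$ annihilates $p_0$ and $q$, hence $p$, so $p_0=p$.
By \cite[Lemma 3.6]{M1}, this lattice property of a pair with $p\wedge q=0$ characterizes LS-orthogonality.
Conversely, LS-orthogonal pairs are $R$-independent, since by \cite[Lemma 3.5]{M1} an invertible element of $R$ carries $pR$ and $qR$ to $pR$ and $(p\vee q-p)R$ and preserves $(p\vee q)R$.
In a finite algebra, $p+q$ is invertible in $LS((p\vee q)M(p\vee q))$, so every pair with $p\wedge q=0$ is LS-orthogonal.

\subsection{Boundedness in measure}\label{measure}
Let $\tau$ be a faithful normal semifinite trace on $N$.
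Put
\[
d_\lambda(x)=\tau(\chi_{(\lambda,\infty)}(\lvert x\rvert)),\qquad \rk x=\tau(l(x)).
\]
Let $L^0\subset LS(N)$ be the $^*$-algebra of affiliated operators with $d_\lambda(x)\to0$ as $\lambda\to\infty$, with the topology of convergence in measure.
We use the following facts from \cite{FK}.
We have $d_\lambda(x^*)=d_\lambda(x)$, the function $d_\lambda$ is monotone on positive operators, Fatou's lemma holds for convergence in measure, and
\begin{equation}\label{subadd}
d_{\lambda+\lambda'}(x+y),\ d_{\lambda\lambda'}(xy)\leq d_\lambda(x)+d_{\lambda'}(y).
\end{equation}
For $\B\subset L^0$ put $\rho(\B)=\lim_{\lambda\to\infty}\sup_{x\in\B}d_\lambda(x)$.
Then
\begin{equation}\label{rho}
\rho(\B+\B'),\ \rho(\B\B')\leq\rho(\B)+\rho(\B'),
\end{equation}
and passing to the closure does not change $\rho$.
The set $\B$ is \emph{bounded in measure} if $\rho(\B)=0$.
A net $(x_i)$ is \emph{tight} if $\lim_{\lambda\to\infty}\limsup_id_\lambda(x_i)=0$.
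Sums and products of tight nets are tight.

\section{Lattice homomorphisms of projection lattices}\label{lattice}
In this section we prove Theorem A.
The computation with graphs is von Neumann's \cite[Part II]{N}, and the use of a partial frame goes back to J\'onsson \cite{J}.
Lemma \ref{good} is a finite version of an exhaustion argument in \cite{Dy,M1}.

Put $Q=LS(N)$, and regard $\Phi$ as a map on closed right ideals by setting $\Phi(pR)=\Phi(p)Q$.
The last sentence of the theorem follows from Section \ref{prelim}.
By the type decomposition of $M$, there are orthogonal projections with
\[
e_1+\cdots+e_5=1,\qquad e_1\sim e_2\sim e_3,\qquad e_4,e_5\precsim e_1.
\]
Put $R_{ji}=e_jRe_i$.
Given $i$ and $k$, we can choose $j\in\{1,2,3\}\setminus\{i,k\}$ and $v\in R_{ji}$ with $v^*v=e_i$.
Then every $w\in R_{ki}$ \emph{factors through $j$}, namely $w=(wv^*)v$.

Suppose that $\Psi\colon R\to Q$ is a ring homomorphism with $l(\Psi(p))=\Phi(p)$ for all $p\in\P(M)$.
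If $p,q$ are $R$-independent, then $\Phi(p)Q+\Phi(q)Q=\Phi(p\vee q)Q$ and $\Phi(p)\wedge\Phi(q)=0$.
This proves (2)$\Rightarrow$(1).
For an idempotent $e$, the idempotent $\Psi(e)$ is determined by the ideals $\Phi(eR)$ and $\Phi((1-e)R)$.
Idempotents generate $R$ as a ring, because $e_i+x$ is an idempotent for $x\in R_{ji}$, $j\neq i$, and elements of $R_{ii}$ factor through another index.
This proves uniqueness.

From now on we assume (1).
Thus $\Phi$ preserves intersections, and $\Phi(I\oplus J)=\Phi(I)\oplus\Phi(J)$ whenever $I$, $J$ and $I\oplus J$ are closed.
In particular there are idempotents $f_1,\dots,f_5\in Q$ with sum $1$ such that $f_if_j=0$ for $i\ne j$ and $\Phi(e_iR)=f_iQ$.
For a set $A$ of indices, put $e_A=\sum_{i\in A}e_i$ and $f_A=\sum_{i\in A}f_i$.

Let $A,B$ be disjoint and $x\in e_BRe_A$.
The \emph{graph} $(e_A+x)R$ is a closed complement of $e_BR$ in $(e_A+e_B)R$.
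Its image is a complement of $f_BQ$ in $(f_A+f_B)Q$, so
\begin{equation}\label{graph}
\Phi((e_A+x)R)=(f_A+x')Q
\end{equation}
for a unique $x'\in f_BQf_A$.
For $i\in A$ and $j\in B$ we have
\[
(e_i+e_jxe_i)R=\bigl((e_A+x)R\oplus e_{B\setminus\{j\}}R\bigr)\cap(e_i+e_j)R,
\]
and the direct sum is closed.
The same identity holds in $Q$.
Hence $f_jx'f_i=(e_jxe_i)'$, that is, $x'$ is computed entrywise.

\begin{lemma}
The maps $R_{ji}\ni x\mapsto x'$, $i\neq j$, extend to a ring homomorphism $\Psi\colon R\to Q$ with $\Psi(e_i)=f_i$.
\end{lemma}
\begin{proof}
Let $i,j,k$ be distinct, and let $x\in R_{kj}$, $y\in R_{ji}$, $z\in R_{ki}$.
Then
\[
\bigl((e_i+y+z)R\oplus(e_j-x)R\bigr)\cap(e_i+e_k)R=(e_i+z+xy)R.
\]
The direct sum is closed, being the image of $(e_i+e_j)R$ under the invertible element $1+y+z-x$.
Applying $\Phi$ and the same identity in $Q$, we get $(z+xy)'=z'-(-x)'y'$.
Comparison with the case $z=0$ gives $(z+xy)'=z'+(xy)'$.
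By factorization, all the maps $x\mapsto x'$ are additive.
Therefore $(xy)'=x'y'$ for distinct $i,j,k$.

If $v\in R_{ji}$, $j\neq i$, and $v^*v=e_i$, then $(e_i+v)R\subset(e_j+v^*)R$.
Applying $\Phi$ gives $(v^*)'v'=f_i$.

Next let $x\in R_{ik}$, $y\in R_{ki}$ and $w\in R_{mi}$ with $k,m\neq i$.
We claim that $w'x'y'=(wxy)'$.
For $m\neq k$ this follows from two uses of the product rule above.
For $m=k$, factor $w$ through a third index and use the first case.
Thus, for each $a\in R_{ii}$, there is $a'\in f_iQf_i$ such that
\[
w'a'=(wa)'\qquad\text{for all }w\in R_{mi},\ m\neq i,
\]
namely $a'=x'y'$ for any factorization $a=xy$.
It is unique because $(v^*)'v'=f_i$.
Uniqueness shows that $a\mapsto a'$ is additive and multiplicative on $R_{ii}$ and that $e_i'=f_i$.
Finally, for $t\in R_{ik}$, $k\neq i$, factor $a=xy$ through $j\notin\{i,k\}$ to get $a't'=x'(yt)'=(at)'$.
All products have now been checked, so $\Psi(x)=\sum_{i,j}(e_jxe_i)'$ is a ring homomorphism.
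\end{proof}

\begin{lemma}\label{good}
We have $\Phi(p)=l(\Psi(p))$ for all $p\in\P(M)$.
\end{lemma}
\begin{proof}
Call a closed ideal $I$ \emph{good} if $\Psi(I)\subset\Phi(I)$.
Graphs are good by \eqref{graph}, and so are finite intersections and closed finite sums of good ideals.
Let $q\leq e_j$ be a projection, and take $v\in R_{kj}$, $k\neq j$, with $v^*v=e_j$.
Then $qR=e_jR\cap(e_j+v(e_j-q))R$ is good.
Hence, for $x\in e_j^\perp Rq$, the ideal $(q+x)R=(e_j+x)R\cap(q+e_j^\perp)R$ is good.

Given $p$, put $p_0=p$, $r_j=\chi_{[1/5,1]}(p_{j-1}e_jp_{j-1})$ and $p_j=p_{j-1}-r_j$ for $j\leq4$, and put $r_5=p_4$.
Then $p=\sum r_j$ and $r_je_jr_j\geq r_j/5$ for all $j$.
Let $t$ be the inverse of $r_je_jr_j$ in $r_jMr_j$, and put $a=te_j$.
Then $q=e_ja$ is a projection, $a=aq$, and $r_jR=aR=(q+e_j^\perp a)R$.
So each $r_jR$ is good, and hence $pR$ is good.

Thus $\Psi(p)Q\subset\Phi(p)Q$ and $\Psi(p^\perp)Q\subset\Phi(p^\perp)Q$.
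The smaller ideals span $Q$ and the larger ones intersect in $0$, so the inclusions are equalities.
\end{proof}

It remains to prove $\Phi(l(x))=l(\Psi(x))$ for all $x\in R$.
If $x\in R_{ji}$, $j\neq i$, then $e_i\vee l(x)=e_i\vee l(e_i+x)$.
Hence
\[
l(f_i)\vee\Phi(l(x))=l(f_i)\vee l(f_i+x')=l(f_i)\vee l(x').
\]
Apply $p\mapsto l(f_jp)$ and \eqref{supports} to get the formula for $x$.
The formula then holds for $h\in R_{ii}$, since $hR=hv^*R$ with $v$ as above.
If $x\in Re_i$ has polar decomposition $uh$, then \eqref{supports} gives
\[
l(\Psi(x))=l(\Psi(u)\Psi(u^*u))=l(\Psi(uu^*))=\Phi(l(x)).
\]
For general $x$, use $l(x)=\bigvee_il(xe_i)$ and $l(\Psi(x))=\bigvee_il(\Psi(xe_i))$.
This proves Theorem A.

\begin{remark}
Let $\Phi$ be bijective and $R=LS(M)$.
Then $\Psi$ is injective.
As $\Phi^{-1}$ also preserves LS-orthogonality, \eqref{graph} shows that the range of $\Psi$ contains $f_jQf_i$ for $j\ne i$, and these sets generate $Q$.
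This recovers Theorem \ref{mori}.
\end{remark}

\section{Groups that are bounded in measure}\label{groups}
In this section $\tau$ is a faithful normal semifinite trace on $N$, and $\G$ is the set of positive invertible elements of $L^0$.
Averages of a set that is bounded in measure need not be bounded in measure, so we use a median instead.
The equation defining it is an operator version of the one for Maronna's estimator of scatter \cite{Ma}.

\begin{proposition}\label{median}
Let $(a_i)$ be a net in $\G$ such that $(a_i)$ and $(a_i^{-1})$ are tight.
Then there is $z\in\G$ with the following property.
If $g\in L^0$ is invertible, $\kappa>0$, and eventually $g^*a_ig\leq\kappa a_i+r_i$ with $r_i\geq0$ and $\rk r_i\to0$, then $g^*zg\leq\kappa z$.
\end{proposition}
\begin{proof}
Let $\Lim$ denote the weak$^*$ limit along an ultrafilter that refines the order filter.
If $0\leq x_i\leq w\in\G$, put $\Lim x_i=w^{1/2}\Lim(w^{-1/2}x_iw^{-1/2})w^{1/2}$.
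The operator $w^{1/2}g\tilde w^{-1/2}$ is a contraction whenever $g^*wg\leq\tilde w\in\G$.
Hence this limit is independent of $w$, preserves order, and commutes with $x\mapsto g^*xg$ for $g\in L^0$.
By lower semicontinuity of $\tau$, projections $p,q_i$ satisfy
\begin{equation}\label{lsc}
p\leq c\,p(\Lim q_i)p\quad\Longrightarrow\quad\tau(p)\leq c\Lim\tau(q_i).
\end{equation}

We note that an increasing net $(z_\beta)$ of positive operators that is bounded in measure has a supremum in $L^0$.
Indeed, let $(1+z_\beta)^{-1}\searrow b$.
The projections $p=\chi_{[0,\delta]}(b)$ and $q_\beta=\chi_{[0,2\delta]}((1+z_\beta)^{-1})$ satisfy the hypothesis of \eqref{lsc}, for this net, with $c=2$.
So $\tau(p)\to0$ as $\delta\to0$, and $b^{-1}-1\in L^0$ is the supremum.

For $z,a\in\G$ let $z:a=(z^{-1}+a^{-1})^{-1}=z-z(z+a)^{-1}z$ be the parallel sum.
It is increasing in each variable and is dominated by both.
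Define an order preserving map on $\G$ by $T(z)=2\Lim(z:a_i)$.
We claim that, for $w\geq0$ and $z\in\G$,
\begin{equation}\label{apriori}
z\leq w+T(z)\quad\Longrightarrow\quad d_\lambda(z)\leq d_{\lambda/4}(w)+4\Lim d_{\lambda/8}(a_i).
\end{equation}
Put $p=\chi_{(\lambda,\infty)}(z)$, $k=z^{-1/2}p$ and $x_i=k(z:a_i)k$.
Then $x_i\leq p$, $x_i\leq ka_ik$ and $p\leq kwk+2\Lim x_i$.
For $q_i=\chi_{(1/8,\infty)}(x_i)$ we have $x_i\leq q_i+p/8$ and $\tau(q_i)\leq d_{\lambda/8}(a_i)$.
The projection $p_0=p-\chi_{(1/4,\infty)}(kwk)$ therefore satisfies $p_0\leq4p_0(\Lim q_i)p_0$, and $\tau(p-p_0)\leq d_{\lambda/4}(w)$.
Now \eqref{lsc} gives \eqref{apriori}.

Call $z\in\G$ \emph{lower} if $z\leq T(z)$, and \emph{upper} if $T(z)\leq z$.
By \eqref{apriori}, the lower elements are bounded in measure.
By monotonicity, they are closed under suprema of increasing nets.
The identity
\[
z^{-1/2}(z:a)z^{-1/2}+z^{1/2}(z^{-1}:a^{-1})z^{1/2}=1
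\]
shows that $z$ is upper for $(a_i)$ exactly when $z^{-1}$ is lower for $(a_i^{-1})$.
Hence a decreasing net of upper elements has an infimum in $\G$, which is upper.

Fix $w\in\G$.
By \eqref{apriori} and Zorn's lemma, the set $\{z:w\leq z\leq w+T(z)\}$ has a maximal element $\hat z$.
Then $\hat z=w+T(\hat z)$, so $\hat z$ is upper and dominates $w$.
By Zorn's lemma again, there is a minimal element $\check z$ among the upper elements that dominate every lower element below $w$.
The element $(\check z+T(\check z))/2\leq\check z$ belongs to the same set, so $T(\check z)=\check z$.
Thus lower elements exist, and any two are dominated by a third.
Their supremum $z$ is the largest lower element.

Let $g$ and $\kappa$ be as in the statement, and put $z_1=\kappa^{-1}g^*zg$.
Then
\[
z_1\leq2\Lim(z_1:\kappa^{-1}g^*a_ig)\leq2\Lim(z_1:(a_i+\kappa^{-1}r_i))=T(z_1).
\]
The last equality holds because $z_1^{1/2}\bigl((z_1+a_i)^{-1}-(z_1+a_i+\kappa^{-1}r_i)^{-1}\bigr)z_1^{1/2}$ is a positive contraction with trace at most $\rk r_i$.
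So $z_1$ is lower, and $z_1\leq z$.
\end{proof}

For $\gamma>0$ put
\[
\varphi(t)=\operatorname{sgn}(t)\max\{\lvert t\rvert-\gamma,0\},\qquad\vartheta(t)=\log\cosh\varphi(t).
\]
The function $\vartheta$ is even and convex, vanishes on $[-\gamma,\gamma]$, and satisfies $\vartheta(t)\leq\lvert t\rvert$.
Its derivative $\vartheta'=\tanh\varphi$ is $1$-Lipschitz.
For positive invertible $z\in N$ put $\Theta(z)=\tau(\vartheta(\log z))$.

\begin{lemma}\label{klein}
If $A,H\in N$ are self-adjoint and $d_\gamma(A)<\infty$, then
\[
\Theta(e^{H/2}e^Ae^{H/2})\geq\Theta(e^A)+\tau(\vartheta'(A)H)+\tfrac12\lVert\vartheta'(A+H)-\vartheta'(A)\rVert_2^2.
\]
\end{lemma}
\begin{proof}
Kosaki's version \cite{Ko} of the Araki--Lieb--Thirring inequality states that
\[
\tau\bigl(f((b^{1/2}ab^{1/2})^n)\bigr)\leq\tau\bigl(f(b^{n/2}a^nb^{n/2})\bigr)
\]
for $a,b\geq0$, $n\geq1$, and continuous nondecreasing $f$ with $f(0)=0$ and $f\circ\exp$ convex.
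Take $f(t)=\vartheta(\log^+t)$, $a=e^{\pm A/n}$ and $b=e^{\pm H/n}$.
Let $n\to\infty$, use the Lie--Trotter formula and Fatou's lemma, and add the results for the two signs.
With $B=A+H$ we obtain $\Theta(e^{H/2}e^Ae^{H/2})\geq\tau(\vartheta(B))$.

Since $\vartheta$ is convex and $\vartheta'$ is $1$-Lipschitz,
\[
\vartheta(s)\geq\vartheta(t)+\vartheta'(t)(s-t)+\tfrac12(\vartheta'(s)-\vartheta'(t))^2.
\]
Put $p=\chi_{(\gamma,\infty)}(\lvert A\rvert)$.
On $L^2(N)$, substitute left multiplication by $B$ for $s$ and right multiplication by $A$ for $t$, and evaluate at the vector $p$.
This gives
\[
\tau(p\vartheta(B)p)\geq\tau(\vartheta(A))+\tau(\vartheta'(A)H)+\tfrac12\lVert(\vartheta'(B)-\vartheta'(A))p\rVert_2^2.
\]
The case $t=0$ of the scalar inequality gives $\tau(p^\perp\vartheta(B)p^\perp)\geq\frac12\lVert\vartheta'(B)p^\perp\rVert_2^2$, and $\vartheta'(A)p^\perp=0$.
Add the two inequalities.
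\end{proof}

The next proof uses the nonpositive curvature of the positive cone, as Miglioli \cite{Mi} does for uniformly bounded groups, together with a zero drift argument of the kind in \cite{KL}.
The interval on which $\vartheta$ vanishes allows $\tau$ to be infinite.

\begin{proposition}\label{walk}
Let $\B\subset L^0$ be bounded in measure.
There are $\kappa\geq1$ and a function $\delta$ with $\delta(\lambda)\to0$ as $\lambda\to\infty$ such that the following holds.
If $G\subset\B$ is a group of invertible elements of $N$, $F\subset G$ is finite, and $\varepsilon>0$, then there is a positive invertible $z\in N$ such that
\begin{enumerate}
\item $d_\lambda(z^{\pm1})\leq\varepsilon+\delta(\lambda)$ for all $\lambda\geq\kappa$;
\item for each $u\in F$ we have $u^*zu\leq\kappa z+r$ for some $r\geq0$ with $\rk r\leq\varepsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\gamma>0$ such that $K=\sup_{x\in\B}d_{\exp(\gamma/4)}(x)<\infty$, and put $\kappa=e^{2\gamma+2}$.
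Let $\mathcal K\subset N$ be the norm closure of the ideal $\{x\in N:\rk x<\infty\}$.
Let $\Z$ consist of the positive invertible $z\in N$ such that $\log(g^*zg)$ has norm less than $\gamma$ in $N/\mathcal K$ for every $g\in G$.
This set contains $1$, and it is invariant under $z\mapsto g^*zg$.
It is also closed under the operator geometric mean $\#$, which is monotone and commutes with congruences and with the quotient map.

We may assume $1\in F$.
Let $\mu$ be the uniform probability measure on $F$, and put
\[
\Xi_j(z)=\int\Theta(g^*zg)\,d\mu^{*j}(g),\qquad V_j=\inf_{z\in\Z}\Xi_j(z).
\]
We have $\Xi_{j+1}(z)=\int\Xi_j(u^*zu)\,d\mu(u)$, so $V_{j+1}\geq V_j$.
There is a constant $c$ with $\lVert\log g^*g\rVert\leq cj$ for $g\in F^j$.
For such $g$ and any $\lambda>0$,
\[
\Theta(g^*g)\leq2K\lambda+2cj\sup_{x\in\B}d_{\exp(\lambda/2)}(x).
\]
Thus $V_j\leq\Xi_j(1)=o(j)$, and $\inf_j(V_{j+1}-V_j)=0$.
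Given $\eta>0$, we can therefore choose $j$ and $z\in\Z$ with $\Xi_{j+1}(z)\leq V_j+\eta/\lvert F\rvert$.
Then
\begin{equation}\label{nearmin}
\Xi_j(u^*zu)\leq V_j+\eta\qquad(u\in F).
\end{equation}
For $w\in\Z$ put $A_g=\log(w^{1/2}gg^*w^{1/2})$.
Since $\Theta(x^*x)=\Theta(xx^*)$ for invertible $x$, Lemma \ref{klein} gives, for self-adjoint $H\in N$,
\begin{equation}\label{star}
\Xi_j(w^{1/2}e^Hw^{1/2})\geq V_j+\int\Bigl(\tau(\vartheta'(A_g)H)+\tfrac12\lVert\vartheta'(A_g+H)-\vartheta'(A_g)\rVert_2^2\Bigr)d\mu^{*j}(g).
\end{equation}

We prove (1).
Fix $\theta>0$, depending only on $\gamma$, such that $\vartheta'(t)\geq\frac12-\frac1{4\theta}e^{-t}$ for all real $t$.
Put $\delta(\lambda)=5\sup_{x\in\B}d_{\sqrt{\theta\lambda/3}}(x)$.
For $\lambda\geq\kappa$, the projection $p=\chi_{(\lambda,\infty)}(z)$ has finite trace, so $w=ze^{-p}\in\Z$.
Taking $H=p$ in \eqref{star}, and $u=1$ in \eqref{nearmin}, we find $g$ with $\tau(\vartheta'(A_g)p)\leq\eta$.
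Since $\lVert w^{-1/2}p\rVert^2\leq3/\lambda$, the projection $p_1=\chi_{(\theta,\infty)}(pe^{-A_g}p)$ has trace at most $\delta(\lambda)/5$.
Consequently
\[
\eta\geq\tau(\vartheta'(A_g)p)\geq\tfrac14\tau(p-p_1)-\tau(p_1),
\]
and $d_\lambda(z)\leq4\eta+\delta(\lambda)$.
The choice $p=\chi_{(\lambda,\infty)}(z^{-1})$, $w=ze^p$, $H=-p$ gives the same bound for $z^{-1}$.

To prove (2), fix $u\in F$ and let $\eta\to0$ along a sequence, which we omit from the notation.
Put $w=z\#(u^*zu)\in\Z$.
There is a self-adjoint $H$ with $u^*zu=w^{1/2}e^Hw^{1/2}$ and $z=w^{1/2}e^{-H}w^{1/2}$.
Add \eqref{star} for $H$ and $-H$, and use \eqref{nearmin}.
We find $g$ such that $A=A_g$ satisfies
\[
\lVert\vartheta'(A+H)-\vartheta'(A-H)\rVert_2^2\leq8\eta.
\]
The sequences $z^{\pm1}$ are tight by the bound just proved.
So are $w^{\pm1}$, since $w$ lies between the harmonic and arithmetic means.
Hence $A$ and $H$ are tight.

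The truncation $\varphi_n$ of $\varphi$ at $\pm n$ is a continuous function of $\vartheta'$ on $[-1,1]$.
By polynomial approximation, $\varphi_n(A+H)-\varphi_n(A-H)\to0$ in measure for each $n$.
By tightness, the same holds for $\varphi$.
Since $\lvert t-\varphi(t)\rvert\leq\gamma$, the operator $2H=(A+H)-(A-H)$ is the sum of an operator of norm at most $2\gamma$ and one that tends to $0$ in measure.
Thus $d_{\gamma+1}(H)\to0$.
Multiply the inequality
\[
e^H\leq\kappa e^{-H}+e^H\chi_{(\gamma+1,\infty)}(H)
\]
by $w^{1/2}$ on both sides.
We see that (1) and (2) hold once $\eta$ is small enough.
\end{proof}

\section{Ring homomorphisms into locally measurable operator algebras}\label{ring}
We need three lemmas for Theorem B.
The first is an analytic form of Flanders' argument \cite{Fl}, in which one element of maximal rank controls a whole space of matrices.
Put
\[
\alpha(X)=(1+XX^*)^{-1/2},\qquad\beta(X)=(1+X^*X)^{-1/2}.
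\]
These depend continuously on $X$ for convergence in measure.

\begin{lemma}\label{flanders}
Let $y_1,\dots,y_n\in L^0$ satisfy $\rk y_j<\infty$.
Then there is $\xi\in\C^n$ such that $X=\sum\xi_jy_j$ satisfies
\[
\lVert\xi\rVert^2=\tau(X^*X(1+X^*X)^{-1}),\qquad\lVert\alpha(X)y_j\beta(X)\rVert_2\leq1\quad(1\leq j\leq n).
\]
\end{lemma}
\begin{proof}
Passing to a corner, we may assume $\tau(1)<\infty$.
First let the $y_j$ be bounded.
The function $\xi\mapsto\tau(\log(1+X^*X))-\lVert\xi\rVert^2$ attains a maximum.
Its radial derivative vanishes there, which gives the equality.
Its Laplacian in the variable $\xi_j$ is nonpositive there.
With $a=(1+X^*X)^{-1}$, we compute
\[
\frac{\partial^2}{\partial\xi_j\partial\bar\xi_j}\tau(\log(1+X^*X))=\tau(ay_j^*(1-XaX^*)y_j)=\lVert\alpha(X)y_j\beta(X)\rVert_2^2,
\]
and the inequality follows.

In general, apply this to $y_jp_m$, where the projections $p_m\nearrow1$ make these operators bounded.
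The resulting vectors satisfy $\lVert\xi\rVert^2\leq\tau(1)$.
Pass to a convergent subsequence, and use bounded convergence and Fatou's lemma.
\end{proof}

Let $M$ have no finite type I direct summand.
Fix mutually commuting unital copies $A_1,A_2,\dots$ of $\M_2(\C)$ in $M$.
Let $M_k$ be the relative commutant of $A_1\cup\dots\cup A_k$, with $M_0=M$, and let $B_k$ be its closed unit ball.
Using matrix units $e_{ij}$ for $A_1\otimes\dots\otimes A_k$, each $x\in B_0$ can be written as
\begin{equation}\label{entries}
x=\sum_{i,j=1}^{2^k}e_{ij}x_{ij},\qquad x_{ij}\in B_k.
\end{equation}
The next lemma adapts the gliding hump used in \cite{BKS,AK}.

\begin{lemma}\label{hump}
Let $\mathcal A$ be a unital $\mathbb{Q}$-algebra, and let $\rho$ be a monotone $[0,\infty]$-valued function on its subsets satisfying \eqref{rho}.
Assume that, for each $\varepsilon>0$, $\mathcal A$ is an increasing union of sets $\mathcal C_k$ with $\rho(\mathcal C_k)\leq\varepsilon$.
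Then $\rho(\Psi(B_k))\to0$ for every ring homomorphism $\Psi\colon M\to\mathcal A$.
\end{lemma}
\begin{proof}
Singletons have $\rho=0$, so $\rho$ is invariant under nonzero rational scaling.
Suppose that the decreasing sequence $\rho(\Psi(B_k))$ stays above $2\varepsilon$.
Take anticommuting self-adjoint unitaries $s_k,t_k\in A_k$.
We choose $x_k\in2^{-k}B_k$ inductively.
Given the earlier terms, the set
\[
\mathcal D_k=\Bigl\{\tfrac12\Psi(t_k)\bigl(Z-\Psi(s_k)Z\Psi(s_k)\bigr):Z\in\mathcal C_k-\sum_{j<k}\Psi(t_jx_j)\Bigr\}
\]
has $\rho(\mathcal D_k)\leq2\varepsilon$.
So we can arrange that $\Psi(x_k)\notin\mathcal D_k$.
Put $x=\sum_jt_jx_j$.
The tail $w=\sum_{j\geq k}t_jx_j$ satisfies $x_k=\frac12t_k(w-s_kws_k)$.
Hence $\Psi(x)\notin\mathcal C_k$ for every $k$, a contradiction.
\end{proof}

\begin{lemma}\label{escape}
Let $\mu$ be a probability measure of full support on a countable group $G$, and put $\mu_n=\frac1n\sum_{j<n}\mu^{*j}$.
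Let $L\colon G\to[0,\infty)$ be unbounded, with $L(g^{-1})=L(g)$ and $L(gh)\leq L(g)+L(h)$.
Then $\mu_n(\{L\leq t\})\to0$ for every $t$.
\end{lemma}
\begin{proof}
Otherwise some ultrafilter limit $m$ of $(\mu_n)$ gives positive mass to $W=\{L\leq t\}$.
The function $h(g)=m(gW)$ satisfies $h(g)=\sum_u\mu(u)h(u^{-1}g)$.
Put $s=\sup h>0$ and $E=\{h>s/2\}$.
At most $2/s$ of the sets $gW$, $g\in E$, can be pairwise disjoint, so $L$ is bounded on $E$.
Choose $u$ with $u^{-1}E\cap E=\emptyset$.
Then $h\leq s-\mu(u)s/2$ on $E$, which contradicts the definition of $s$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may treat the central summands of $N$ separately.
So assume that $N$ is semifinite or of type III, and that its center is $L^\infty(\Omega,\mathbf P)$ for a probability measure $\mathbf P$.
\smallskip

\noindent\underline{Step 1}
We reduce to the case in which $N$ has a faithful normal semifinite trace $\tau$ and there are constants $C,K$ with
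\begin{equation}\label{CK}
d_C(\Psi(x))\leq K\qquad(x\in B_0).
\end{equation}

If $N$ is semifinite, let $D$ be a faithful normal semifinite extended center-valued trace \cite[Section V.2]{T}, and put $\tau=\int D\,d\mathbf P$.
If $N$ is of type III, let $D(p)$ be $\infty$ on the central support of $p$ and $0$ elsewhere.
For $x\in LS(N)$, define $\ell(x)$ pointwise on $\Omega$ as the least integer $n\geq1$ with $D(\chi_{(2^n,\infty)}(\lvert x\rvert))\leq n$.
It is finite almost everywhere.
The comparison of spectral projections that proves \eqref{subadd} gives $\ell(x+y),\ell(xy)\leq\ell(x)+\ell(y)$.
So Lemma \ref{hump} applies to $\mathcal A=LS(N)$ and
\[
\rho'(\B)=\lim_{t\to\infty}\sup_{x\in\B}\mathbf P(\ell(x)>t).
\]

Let $\Omega_\infty$ be the set on which the essential supremum of $\{\ell(\Psi(x)):x\in B_0\}$ is infinite, and fix $k$.
Each element of $B_k$ is half the sum of four unitaries of $M_k$.
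By \eqref{entries}, the essential supremum over $U(M_k)$ is also infinite on $\Omega_\infty$.
The same then holds for some countable subgroup $G\subset U(M_k)$.
At almost every point of $\Omega_\infty$, Lemma \ref{escape} applies to $L(g)=\ell(\Psi(g))+\ell(\Psi(g^{-1}))$, with one fixed $\mu$.
By Fubini's theorem, $\sup_{g\in G}\mathbf P(L(g)>t)\geq\mathbf P(\Omega_\infty)$ for every $t$.
Hence $\mathbf P(\Omega_\infty)\leq2\rho'(\Psi(B_k))$, which tends to $0$.

Cutting by central projections, we may thus assume that $\ell(\Psi(x))$, $x\in B_0$, is bounded by a constant.
In the type III case, $\Psi$ is then an additive map into $N$ that is bounded on $B_0$.
Such a map is real-linear, and we are done.
In the semifinite case we obtain \eqref{CK}, and $\Psi(M)\subset L^0$.
\smallskip

\noindent\underline{Step 2}
We prove that $\Psi(B_0)$ is bounded in measure.

Put $\rho_k=\rho(\Psi(B_k))$, with $\rho$ as in Subsection \ref{measure}.
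By Lemma \ref{hump}, it suffices to show that $\rho_0\leq4\rho_k$ for each $k$.
A similarity in $L^0$ changes neither side, and it preserves \eqref{CK} with other constants.
Averaging over the finite group of signed permutation matrices, we may therefore assume that $E_{ij}=\Psi(e_{ij})$ satisfies $E_{ij}^*=E_{ji}$.

Write $x\in B_0$ as in \eqref{entries}, and put $y_{ij}=\Psi(x_{ij})\chi_{(C,\infty)}(\lvert\Psi(x_{ij})\rvert)$.
Then $\rk y_{ij}\leq K$ and $\lVert\Psi(x_{ij})-y_{ij}\rVert\leq C$.
Lemma \ref{flanders} yields $X=\sum\xi_{ij}y_{ij}$ with $\lVert\xi\rVert^2\leq4^kK$.
Approximate the $\xi_{ij}$ by Gaussian rationals.
We see that, up to an operator of uniformly bounded norm, $X$ lies in the closure of $c\Psi(B_k)+ic\Psi(B_k)$ for an integer $c$ independent of $x$.
So the set of all these $X$ has $\rho\leq2\rho_k$, and so do the sets of the $\alpha(X)^{-1}$ and of the $\beta(X)^{-1}$.

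All the $y_{ij}$ commute with the $^*$-algebra spanned by the $E_{ij}$, hence so do $\alpha(X)$ and $\beta(X)$.
Thus
\[
\alpha(X)\Psi(x)\beta(X)=\sum_{i,j}E_{ij}\,\alpha(X)\Psi(x_{ij})\beta(X)
\]
stays in a bounded subset of $N+L^2(N)$.
By \eqref{rho}, $\rho_0\leq4\rho_k$.

Being $\mathbb{Q}$-linear and bounded, $\Psi$ is continuous from the norm topology to the measure topology.
In particular it is real-linear.
\smallskip

\noindent\underline{Step 3}
We prove that there is a set $\B_1$, bounded in measure, with the following property.
For each finite $F=F^*\subset U(M)$, there is $b\in\G$ such that $b^{\pm1}\in\B_1$ and $b^{1/2}\Psi(u)b^{-1/2}\in N$ for all $u\in F$.

List the words in the alphabet $F$ as $w_1,w_2,\dots$, in order of increasing length $\lvert w_j\rvert$ and starting with the empty word.
We also regard them as unitaries.
Put $y_j=\Psi(w_j)\chi_{(C,\infty)}(\lvert\Psi(w_j)\rvert)$.
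Apply Lemma \ref{flanders} to $j^{-2}y_j$, $j\leq n$, and put $r=\lVert\xi\rVert$.
For an integer $J\geq1$, the terms of $X$ with $j\leq J$ have a sum with $\rk\leq JK$.
The remaining terms sum to $\Psi(x_1)+i\Psi(x_2)+x_3$, where $\lVert x_1\rVert,\lVert x_2\rVert\leq r/J$ and $\lVert x_3\rVert\leq Cr/J$.
Hence $d_{3Cr/J}(X)\leq(J+2)K$.
It follows that $d_\lambda(X)\leq(3Cr/\lambda+3)K$ for all $\lambda>0$, and so
\[
r^2\leq\int_0^12\lambda\,d_\lambda(X)\,d\lambda\leq6CKr+3K.
\]
Thus $r\leq r_0$, where $r_0$ depends only on $C$ and $K$.

Let $n\to\infty$ along a subsequence on which $\xi$ converges coordinatewise.
By the continuity of $\Psi$, the operators $X$ converge in measure.
Their limit, again denoted by $X$, lies in
\[
2r_0\bigl(\Psi(B_0)+i\Psi(B_0)+\{x\in N:\lVert x\rVert\leq C\}\bigr).
\]
This set is bounded in measure and does not depend on $F$.
Write $\alpha=\alpha(X)$ and $\beta=\beta(X)$.
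By Fatou's lemma, $\lVert\alpha y_j\beta\rVert_2\leq j^2$ for all $j$.

Since $j\leq(\lvert F\rvert+1)^{\lvert w_j\rvert}$, there is $t>0$ with $\sum_jt^{\lvert w_j\rvert}j^4\leq2$.
Put
\[
b=\sum_jt^{\lvert w_j\rvert}\Psi(w_j)^*\alpha^2\Psi(w_j).
\]
The series for $\beta b\beta$ converges absolutely in $N+L^2(N)+L^1(N)$, with a bound that depends only on $C$.
Also $b\geq\alpha^2$, so $b^{-1}\leq1+XX^*$.
Hence $b^{\pm1}$ lie in a set that is bounded in measure and independent of $F$.
Finally, $\Psi(u)^*b\Psi(u)\leq t^{-1}b$ for $u\in F$, as required.
\smallskip

\noindent\underline{Step 4}
For each $F$ as above, take $b_F$ from Step 3, and let $G_F$ be the group generated by $b_F^{1/2}\Psi(F)b_F^{-1/2}$.
It consists of invertible elements of $N$.
All the groups $G_F$ lie in a single set $\B$ that is bounded in measure.
Apply Proposition \ref{walk} to these generators with $\varepsilon=1/\lvert F\rvert$ to obtain $z_F$, and put $a_F=b_F^{1/2}z_Fb_F^{1/2}$.
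The nets $(a_F)$ and $(a_F^{-1})$ are tight.
For $u\in F$ we have $\Psi(u)^*a_F\Psi(u)\leq\kappa a_F+r$, with $r\geq0$ and $\rk r\leq1/\lvert F\rvert$.
Here $\kappa$ does not depend on $F$.

Proposition \ref{median} now gives $z\in\G$ with $\Psi(u)^*z\Psi(u)\leq\kappa z$ for every $u\in U(M)$.
With $y=z^{-1/2}$, this says $\lVert y^{-1}\Psi(u)y\rVert\leq\kappa^{1/2}$.
So $y^{-1}\Psi(\cdot)y$ is a bounded real-linear homomorphism into $N$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem B, it suffices for the first assertion to treat a bounded real-linear homomorphism $\pi\colon M\to N\subset B(H)$.
We need a positive invertible $a\in N$ with $\pi(u)^*a\pi(u)=a$ for all $u\in U(M)$, since $a^{1/2}\pi(\cdot)a^{-1/2}$ is then a real $^*$-homomorphism.

For finite $N$, this follows from the theorem of Vasilescu and Zsid\'o \cite{VZ}: a uniformly bounded group in a finite von Neumann algebra is similar, within that algebra, to a group of unitaries.

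Let $N$ be injective.
The idempotent $(1-i\pi(i))/2$ splits $H$ into two invariant subspaces, on which $\pi$ is linear and conjugate-linear respectively.
By \cite{O}, every bounded unital representation of a C$^*$-algebra is similar to a $^*$-representation.
(For properly infinite $M$, Haagerup's results \cite{Ha} suffice.)
Applying this to $M$ and its conjugate algebra, we find an operator $a$ as above in $B(H)$.
Its image under a conditional expectation onto $N$ has the required properties.

Statements (1) and (2) follow from Theorem A with $R=M$.
For the necessity in (2), recall that the implication (2)$\Rightarrow$(1) of Theorem A used only the equality $\Phi(p)=l(\Psi(p))$ for projections.
\end{proof}

\begin{corollary}\label{embed}
Let $M$ and $N$ be II$_1$ factors.
Then $\P(M)$ is isomorphic to a sublattice of $\P(N)$, not necessarily containing $0$ and $1$, if and only if $M$ or $M^{\mathrm{op}}$ is $^*$-isomorphic to a von Neumann subalgebra of a corner of $N$.
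\end{corollary}
\begin{proof}
Given an embedding $\Phi$, put $e=\Phi(1)-\Phi(0)$.
Then $p\mapsto\Phi(p)-\Phi(0)$ is a lattice homomorphism into $\P(eNe)$.
Theorem C gives a real $^*$-homomorphism $M\to eNe$.
Its linear part or its conjugate-linear part is nonzero, and by uniqueness of the trace that part is injective and normal.
The converse is clear.
\end{proof}

For example, the projection lattice of a free group factor is not a sublattice of that of the hyperfinite II$_1$ factor.
The next corollary extends the theorem of Ber, Kudaybergenov and Sukochev \cite{BKS} on derivations of $LS(M)$ for $M$ of type II$_1$.

\begin{corollary}\label{derivation}
Let $M\subset N$ be a unital inclusion of von Neumann algebras, with $M$ of type II$_1$ and $N$ finite.
Then every additive derivation $\partial\colon M\to LS(N)$ is implemented by an element of $LS(N)$.
\end{corollary}
\begin{proof}
By Theorem C, the map $\Psi(x)=\left(\begin{smallmatrix}x&\partial(x)\\0&x\end{smallmatrix}\right)$ equals $y\psi(x)y^{-1}$.
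The positive invertible matrix $a=(yy^*)^{-1}$ satisfies $a\Psi(x)=\Psi(x^*)^*a$.
The first row of this equation reads $a_{11}x=xa_{11}$ and $a_{11}\partial(x)=xa_{12}-a_{12}x$.
Hence $\partial(x)=[x,a_{11}^{-1}a_{12}]$.
\end{proof}

\section{Examples and questions}\label{questions}
Finite type I summands must be excluded from Theorem B, because of the discontinuous automorphisms of the field $\C$.
The following examples show that the restrictions in Theorem C cannot be dropped either.

\begin{example}\label{angle}
Let $M=\M_2(\hat M)\subset B(H)$ for any nonzero von Neumann algebra $\hat M$.
Put $t_n=\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ and $e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$.
Then $\Phi(p)=\bigoplus_nl(t_np)$ is an injective lattice homomorphism into $\P(B(H\otimes\ell^2))$.
We have $\lVert\Phi(e)\Phi(e^\perp)\rVert=\sup_nn/\sqrt{1+n^2}=1$.
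So $\Phi$ violates condition (1) of Theorem A, and it is not induced by any ring homomorphism.
\end{example}

\begin{example}
We use a derivation constructed by Pisier \cite{P}.
Let $\mathcal F$ be the full Fock space over $\ell^2$, with vacuum vector $\omega$, vacuum projection $P$, and left and right creation operators $\ell_j$ and $r_j$.
Let $L$ be the II$_1$ factor generated by the operators $s_j=\ell_j+\ell_j^*$.
The bounded operator $\Delta=\sum_j(r_j^*\otimes\ell_j-r_j\otimes\ell_j^*)$ satisfies $[\Delta,s_j\otimes1]=P\otimes s_j$.
Hence $[\Delta,L\otimes1]\subset B(\mathcal F)\bar\otimes L$.

No $T\in B(\mathcal F)\bar\otimes L$ has the same commutators.
Indeed, such a $T$ commutes with $1\otimes(r_j+r_j^*)$.
With $\xi_j=s_j\omega$, it would follow that
\[
1=\langle[T,s_j\otimes1](\omega\otimes\omega),\omega\otimes\xi_j\rangle=\langle T(\xi_j\otimes\xi_j),\omega\otimes\omega\rangle-\langle T(\omega\otimes\omega),\xi_j\otimes\xi_j\rangle\to0.
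\]

Now take a type III factor $W$, and put
\[
M=L\bar\otimes1\bar\otimes W\subset N_1=B(\mathcal F)\bar\otimes L\bar\otimes W,\qquad N=\M_2(N_1).
\]
The map $\pi(x)=\left(\begin{smallmatrix}x&[\Delta\otimes1,x]\\0&x\end{smallmatrix}\right)$ takes values in the type III factor $N=LS(N)$.
It is conjugate to $x\mapsto x\oplus x$ by a bounded invertible operator on the underlying Hilbert space.
So $\Phi(p)=l(\pi(p))$ is a lattice homomorphism, and it satisfies condition (1) of Theorem A.

Suppose that $\Phi(p)=l(y\psi(p))$ with $y$ and $\psi$ as in Theorem C.
The uniqueness proved in Section \ref{lattice} gives $\pi=y\psi(\cdot)y^{-1}$.
By the computation in Corollary \ref{derivation}, the derivation is implemented by an element of $N_1$.
Slicing by a normal state of $W$ produces an operator $T$ as above, which is impossible.
\end{example}

We have not classified the lattice homomorphisms that violate condition (1) of Theorem A.
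The one in Example \ref{angle} is still given by a $^*$-representation and a closed operator, namely $\bigoplus t_n$.

\begin{q}
Let $M$ have no finite type I direct summand.
Is every lattice homomorphism $\P(M)\to\P(B(H))$ obtained from a real $^*$-representation by applying a closed injective operator with dense range?
\end{q}

Once boundedness in measure is known, the proof of Theorem B uses the linear structure of $M$ essentially only in Step 3.
This suggests a second problem.

\begin{q}
Is every group of invertible elements of $L^0$ that is bounded in measure similar to a uniformly bounded group?
\end{q}

\end{document}
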